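\documentclass[11pt]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Isolated singularities via level curves]{Isolated singularities of planar Monge-Amp\`ere equations via level curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J96, 35A10}
\keywords{Monge-Amp\`ere equation, isolated singularity, support function, Cauchy problem.}

\begin{abstract}
G\'alvez, Jim\'enez and Mira classified the non-removable isolated singularities of an analytic equation $\det D^2z=\varphi(x,y,z,Dz)>0$ by a sign and an analytic, strictly convex Jordan curve, the limit gradient. We give a short proof of their theorem. The support function of the level curves of $z$ solves a scalar quasilinear equation that is uniformly elliptic up to the singular level, and the limit gradient is its Cauchy datum there. The classification then follows from classical boundary regularity, Hopf's lemma and the Cauchy-Kovalevskaya theorem.
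\end{abstract}

\maketitle

\section{Introduction}

Since the work of J\"orgens \cite{Jor} on the case $\varphi=1$, it has been known that a solution of the Monge-Amp\`ere equation
\begin{equation}\label{MA}
\det D^2z=\varphi(x,y,z,Dz)>0
\end{equation}
on a punctured disc may have a conical point at the puncture. For analytic $\varphi$, all such singularities were determined by G\'alvez, Jim\'enez and Mira \cite{GJM1}. The purpose of this paper is to give a simpler proof of their classification.

Let $\varphi$ be defined on an open set $\cU\subset\R^5$, and put $\cH=\{(p,q):(0,0,0,p,q)\in\cU\}$. By a solution we mean a $C^2$ solution on a punctured disc about the origin, and we identify two solutions that agree near the origin. Every solution has a continuous extension to the puncture (Remark \ref{convex}), and we consider those with $z(0,0)=0$. The origin is an \emph{isolated singularity} if this extension is not $C^2$. The \emph{limit gradient} of $z$ is the set $\gamma\subset\R^2$ of accumulation points of $Dz$ at the origin. A regular curve is called \emph{strictly convex} if its curvature never vanishes.

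\begin{theorem}[G\'alvez-Jim\'enez-Mira]\label{main}
Suppose that $\varphi$ is positive and real analytic on $\cU$. Write $\cM_1$ for the set of solutions of \eqref{MA} with an isolated singularity at the origin and limit gradient $\gamma\subset\cH$, and $\cM_2$ for the set of regular, analytic, strictly convex Jordan curves in $\cH$. Put $\varepsilon=0$ when $z_{xx}>0$ and $\varepsilon=1$ when $z_{xx}<0$. Then $z\mapsto(\gamma,\varepsilon)$ is a bijection from $\cM_1$ onto $\cM_2\times\Z_2$.
\end{theorem}

We deduce Theorem \ref{main} from two statements about one Cauchy problem. Let $\Sp=\R/2\pi\Z$, $n=(\cos\theta,\sin\theta)$ and $m=(-\sin\theta,\cos\theta)$. Suppose that $z$ is convex and that $\gamma$ is a polar curve $n(\theta)/f(\theta)$ around the origin. Then the support function $h(\theta,t)$ of the level curve $\{z=t\}$ satisfies
\begin{gather}
h_{tt}+a\,(h+h_{\theta\theta})=0,\qquad a=h_t^4\,\varphi\big(hn+h_\theta m,\;t,\;n/h_t\big),\label{eqh}\\
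h(\theta,0)=0,\qquad h_t(\theta,0)=f(\theta).\label{data}
\end{gather}
Although $D^2z$ is unbounded, equation \eqref{eqh} does not degenerate at $t=0$, and convexity alone makes $h$ of class $C^1$ up to $t=0$.

In Theorem \ref{reg} we conclude that $h$ is analytic up to $t=0$. Thus $\gamma$ is analytic and determines $z$. The radius of curvature $h+h_{\theta\theta}$ of the level curves is positive for $t>0$ and zero for $t=0$, so Hopf's lemma gives $f+f''>0$. This is the strict convexity of $\gamma$.

In Theorem \ref{ex} we start from $f$ and solve \eqref{eqh}--\eqref{data}. The same inequality $f+f''>0$ now shows that the functions $h(\cdot,t)$ describe nested convex curves, and these are the level curves of the required solution.

The plan of replacing the puncture by a boundary circle and posing a Cauchy problem on it is due to \cite{GJM1}; see also \cite{GHM,GJM2}. There it is carried out for a system of five unknowns, in conformal coordinates for the metric $D^2z$. That proof uses a theorem of Heinz and Beyerstedt \cite{HeB} on the conformal type, boundary regularity theorems of Heinz and M\"uller for systems, the Hartman-Wintner description of nodal sets and the Gauss-Codazzi equations. It also needs a Legendre transform and a rotation index argument to see that the constructed surface is a graph. None of these is used here. The elliptic theory we quote concerns one uniformly elliptic scalar equation, and is listed in Section \ref{sec2}.

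Another approach to the regularity of $\gamma$, valid in every dimension, goes through the dual obstacle problem; see Savin \cite{Sav}, Huang, Tang and Wang \cite{HTW}, and Jin, Tu and Xiong \cite{JTX}. The proof of analyticity in \cite{HTW} rests on second derivative estimates, a blow-up analysis and weighted estimates for a singular, fully nonlinear equation.

The change of variables behind \eqref{eqh} is not new. Support functions of level sets are a standard tool for elliptic equations in convex rings \cite{Lon,LoSa}. Mooney and Sen \cite{MoSe} use them to study $\det D^2u=F(u)$ in the plane. Fan \cite{Fan} writes the analogue of \eqref{eqh} for the Monge-Amp\`ere eigenvalue problem, with $h_t$ prescribed on the outer boundary by the gradient image. What we add is the observation that these coordinates turn a conical point into an ordinary Dirichlet boundary, and the proof of Theorem \ref{main} that results.

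To set up \eqref{eqh} one must know that a singularity is removable when $\gamma$ lies in a line. Results of this kind are found in \cite{Jor,Bey,HeB,ScWa}. We prove the one we need in Lemma \ref{rem}, using two classical devices: the partial Legendre transform (see e.g. \cite{ScLi,Liu}) and the Courant-Lebesgue argument.

\section{Behavior of the level curves at the singularity}\label{sec2}

The following conventions are in force in this section.
\begin{itemize}
\item $X=(x,y)$, and $\Omega=\{0<|X|<\rho\}$.
\item $\varphi>0$ is analytic, and $z$ is a solution of \eqref{MA} on $\Omega$ whose limit gradient $\gamma$ lies in $\cH$.
\item $D^2z$ is positive definite. The other sign is treated at the end of Section \ref{sec3}.
\item We may rotate the $(x,y)$-plane and subtract a linear function from $z$. This replaces $\varphi$ by another positive analytic function, and moves $\gamma$ and $\cH$ by the same rigid motion.
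\end{itemize}

\begin{remark}\label{convex}
We record some consequences of convexity. The inequality $z(Y)\ge z(X)+\la Dz(X),Y-X\ra$ holds when the segment $[X,Y]$ lies in $\Omega$, and so by continuity for all $X,Y\in\Omega$. The supremum of the tangent planes is therefore a convex extension of $z$ to the whole disc. It is continuous, its gradient is bounded near the origin, and it is strictly convex because $D^2z>0$ on $\Omega$. Recall that $z(0)=0$, and let
$$K=\{\xi\in\R^2: z(X)\ge\la\xi,X\ra\ \text{for all }X\in\Omega\}$$
be the subdifferential at the origin, a nonempty compact convex set. Letting $X\to0$ in the first inequality gives $\gamma\subset K$. Strict convexity gives $Dz(\Omega)\cap K=\emptyset$. Hence
\begin{equation}\label{bdry}
\gamma\subset\partial K,
\end{equation}
the boundary being taken in $\R^2$. Finally, since $\gamma\subset\cH$, the points $(X,z,Dz)$ with $X$ near the origin stay in a compact subset of $\cU$.
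\end{remark}

We use three classical results on second order elliptic equations in the plane.

\begin{itemize}
\item[(A)] \emph{Linear theory} \cite[Theorems 9.5, 9.15, 6.14]{GT}. Let $\Sigma$ be a smooth compact planar domain, and let $L$ be a uniformly elliptic operator on $\Sigma$ with continuous coefficients and no zeroth order term. For $b$ continuous on $\Sigma$ and smooth boundary values, the Dirichlet problem for $Lu=b$ has exactly one solution in $C^0(\Sigma)\cap W^{2,2}_{\rm loc}(\operatorname{int}\Sigma)$. This solution is in $W^{2,r}(\Sigma)$ for all $r<\infty$. It is in $C^{2,\alpha}(\Sigma)$ if $b$ and the coefficients are in $C^{\alpha}(\Sigma)$, $0<\alpha<1$.
\item[(B)] \emph{Analyticity} (\cite{Mor}, with \cite[Lemma 17.16]{GT}). A $C^2$ solution of an analytic elliptic equation is analytic in the interior. Suppose that it is $C^{2,\alpha}$ up to an analytic boundary arc on which its values are analytic, and that the equation remains analytic and elliptic there. Then it extends analytically across the arc.
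\item[(C)] \emph{Hopf's lemma} \cite[Lemma 3.4]{GT}. Let $v$ be $C^2$ on a closed disc and positive in its interior, where it solves a homogeneous linear uniformly elliptic equation with bounded coefficients. At a boundary point where $v=0$, the inner normal derivative of $v$ is positive. The zeroth order coefficient may have either sign.
\end{itemize}

By (B), $z$ is analytic on $\Omega$. We shall apply (A) and (B) in the following form.

\begin{lemma}\label{ell}
Let $\Sigma$ be a closed disc or a cylinder $\Sp\times[0,\tau]$, with coordinates $(s,t)$. Let $u\in C^1(\Sigma)\cap W^{2,2}_{\rm loc}(\operatorname{int}\Sigma)$ satisfy $u_{tt}+a\,u_{ss}=b$ almost everywhere. Here $a>0$ and $b$ are functions of $(s,t,u,Du)$, analytic near the values that these variables take on $\Sigma$. If $u|_{\partial\Sigma}$ is analytic, then $u$ is analytic on $\Sigma$, boundary included.
\end{lemma}

\begin{proof}
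In the case of the cylinder, view $\Sigma$ as a planar annulus by means of polar coordinates. Since $u\in C^1(\Sigma)$, we may regard $a$ and $b$ as continuous functions on $\Sigma$. By (A), $u\in W^{2,4}(\Sigma)\subset C^{1,1/2}(\Sigma)$. Then $a,b\in C^{1/2}(\Sigma)$, so $u\in C^{2,1/2}(\Sigma)$ by (A) again. Now apply (B).
\end{proof}

\begin{lemma}\label{rem}
If $K$ has empty interior, then $z$ is analytic at the origin.
\end{lemma}

\begin{proof}
We may assume that $K=\{0\}\times[c,d]$ with $c\le d$. Write $(p,q)=Dz$. By \eqref{bdry}, $p$ extends continuously to the origin with value $0$, and it is strictly increasing in $x$. So $\Phi(x,y)=(p,y)$ is continuous and injective. By invariance of domain, it is a homeomorphism onto a neighborhood of the origin. Away from the origin it is an analytic diffeomorphism, as $z_{xx}>0$.

Take a closed disc $\Sigma$ about the origin in the image of $\Phi$, put $\Sigma^*=\Sigma\setminus\{0\}$, and regard $x$, $q$ and $w=px-z$ as functions of $(p,y)$. On $\Sigma^*$ we have $dw=x\,dp-q\,dy$, whence $w_{pp}=1/z_{xx}>0$ and $w_{yy}=-\det D^2z/z_{xx}$. Thus
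\begin{equation}\label{plt}
w_{yy}+\lambda\,w_{pp}=0,\qquad \lambda=\varphi(w_p,\,y,\,pw_p-w,\,p,\,-w_y),
\end{equation}
and $\lambda$ lies between two positive constants by Remark \ref{convex}. It follows that
$$|D^2w|^2=(1+\lambda^2)w_{pp}^2+2w_{py}^2\le C(\lambda w_{pp}^2+w_{py}^2)=C\,|\det D^2w|.$$
The map $Dw=(x,-q)$ is bounded. It is also injective, because $z_y$ is strictly increasing in $y$. Therefore
\begin{equation}\label{energy}
\int_{\Sigma^*}|D^2w|^2\le C\operatorname{area}\big(Dw(\Sigma^*)\big)<\infty .
\end{equation}

On the axis $x=0$, convexity gives $q\ge d$ for $y>0$ and $q\le c$ for $y<0$. The images under $\Phi$ of these two half-axes meet every circle $S_r=\{p^2+y^2=r^2\}$ of small radius. So $\int_{S_r}|Dq|\ge d-c$, and the Cauchy-Schwarz inequality gives $\int_{S_r}|Dq|^2\ge(d-c)^2/(2\pi r)$. Integrating in $r$ and comparing with \eqref{energy}, we find $c=d$.

Hence $Dw$ extends continuously to the origin. Together with \eqref{energy}, this gives $w\in C^1(\Sigma)\cap W^{2,2}(\Sigma)$. As $w$ is analytic near $\partial\Sigma$, Lemma \ref{ell} shows that it is analytic on $\Sigma$.

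By \eqref{plt}, the function $v=w_{pp}$ solves $v_{yy}+(\lambda v)_{pp}=0$, and it is positive on $\Sigma^*$. If $v(0)=0$, then the origin is an interior minimum and $Dv(0)=0$. This contradicts (C), applied on a small disc with the origin on its boundary. So $w_{pp}(0)>0$, and $\Phi^{-1}=(w_p,y)$ is an analytic diffeomorphism near the origin. Thus $z=(pw_p-w)\circ\Phi$ is analytic there.
\end{proof}

The next lemma is the computation that leads to \eqref{eqh}. Given a function $h(\theta,t)$, we write
$$\psi=h\,n+h_\theta\,m,\qquad R=h+h_{\theta\theta}.$$

\begin{lemma}\label{change}
Let $h$ be smooth, with $h_t>0$ and $R>0$. Then $\psi$ is a local diffeomorphism, and the function $\zeta$ defined locally by $\zeta(\psi(\theta,t))=t$ satisfies, at the point $\psi(\theta,t)$,
\begin{equation}\label{formulas}
D\zeta=\frac{n}{h_t},\qquad \la D^2\zeta\,m,m\ra=\frac1{R\,h_t},\qquad \det D^2\zeta=-\frac{h_{tt}}{R\,h_t^4}.
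\end{equation}
Consequently, $\zeta$ solves \eqref{MA} if and only if $h$ solves \eqref{eqh}, and in that case $D^2\zeta>0$.
\end{lemma}

\begin{proof}
Since $n'=m$ and $m'=-n$, we have
\begin{equation}\label{dpsi}
\psi_\theta=R\,m,\qquad \psi_t=h_t\,n+h_{\theta t}\,m,\qquad \det(\psi_\theta,\psi_t)=-R\,h_t\ne0 .
\end{equation}
The vector $P=D\zeta\circ\psi$ satisfies $\la P,\psi_\theta\ra=0$ and $\la P,\psi_t\ra=1$, so $P=n/h_t$. Therefore
$$P_\theta=\frac{m}{h_t}-\frac{h_{\theta t}}{h_t^2}\,n,\qquad P_t=-\frac{h_{tt}}{h_t^2}\,n,\qquad \det(P_\theta,P_t)=\frac{h_{tt}}{h_t^3}.$$
The other two formulas follow, because $D^2\zeta$ sends $\psi_\theta$ to $P_\theta$ and $\psi_t$ to $P_t$.
\end{proof}

Suppose from now on that $z$ has an isolated singularity at the origin. By Lemma \ref{rem}, $K$ has an interior point. After subtracting a linear function from $z$, we may assume that this point is $0$. Then
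$$\partial K=\{n(\theta)/f(\theta):\theta\in\Sp\}$$
for a continuous function $f>0$. Moreover $z\ge\delta|X|$ for some $\delta>0$. So there is $\tau>0$ such that the convex sets $C_t=\{z\le t\}$, $0<t\le\tau$, are compact. Let $h(\theta,t)=\max_{X\in C_t}\la X,n(\theta)\ra$ be their support function.

\begin{theorem}\label{reg}
In this situation the following hold.
\begin{enumerate}
\item $h$ extends analytically to $\Sp\times[0,\tau]$ and solves \eqref{eqh}--\eqref{data}.
\item $\gamma=\partial K$, and it is a regular, analytic, strictly convex Jordan curve.
\item Any other convex solution in $\cM_1$ with limit gradient $\gamma$ coincides with $z$ near the origin.
\end{enumerate}
\end{theorem}

\begin{proof}
We proceed in three steps.

\begin{claim}\label{c1}
On $\Sp\times(0,\tau]$ the function $h$ is analytic, $h_t>0$, $R>0$, and \eqref{eqh} holds. The map $\psi$ is a diffeomorphism onto $C_\tau\setminus\{0\}$, with $z\circ\psi=t$ and $Dz\circ\psi=n/h_t$.
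\end{claim}

\begin{proof}[Proof of the Claim]
On $\Omega$ we have $D^2z>0$, and $Dz\ne0$ because $0\in K$. So each $\partial C_t$ is an analytic Jordan curve of positive curvature, with outer normal $Dz/|Dz|=n(\theta)$. The angle $\theta$ maps this curve diffeomorphically onto $\Sp$. Hence $(\theta,z)$ is an analytic diffeomorphism from $C_\tau\setminus\{0\}$ onto $\Sp\times(0,\tau]$.

Let $X(\theta,t)$ be its inverse. Then $h=\la X,n\ra$ is analytic. Since $X_\theta\perp n$, we get $h_\theta=\la X,m\ra$, that is, $X=\psi$. By \eqref{dpsi}, $R$ is the radius of curvature of $\partial C_t$, so $R>0$. Differentiating $z\circ\psi=t$ in $t$ gives $|Dz|\,h_t=1$, so $h_t>0$. Now Lemma \ref{change} applies.
\end{proof}

\begin{claim}\label{c2}
$\gamma=\partial K$, and $h$ extends analytically to $\Sp\times[0,\tau]$ with the data \eqref{data}.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $(\theta,t)\to(\theta_0,0)$. Since $|\psi|\le t/\delta$, both $h$ and $h_\theta$ tend to $0$. The vectors $Dz\circ\psi=n(\theta)/h_t$ are bounded. Their accumulation points lie on the ray spanned by $n(\theta_0)$ and, by \eqref{bdry}, on $\partial K$. The only such point is $n(\theta_0)/f(\theta_0)$. This shows that $\gamma=\partial K$ and that $h_t\to f(\theta_0)$.

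Thus $h\in C^1(\Sp\times[0,\tau])$, and \eqref{data} holds. Write \eqref{eqh} as $h_{tt}+a\,h_{\theta\theta}=-a\,h$. Along $t=0$ we have $h_t=f>0$, and the argument of $\varphi$ is $(0,0,0,n/f)$, which lies in $\cU$ because $\gamma\subset\cH$. The boundary values $h(\cdot,0)=0$ and $h(\cdot,\tau)$ are analytic. So Lemma \ref{ell} gives the claim.
\end{proof}

\begin{claim}\label{c3}
$f$ is analytic and $f+f''>0$.
\end{claim}

\begin{proof}[Proof of the Claim]
By Claim \ref{c2}, $f=h_t(\cdot,0)$ is analytic, and so is $a$ as a function on $\Sp\times[0,\tau]$. Apply $1+\partial_\theta^2$ to the equation $h_{tt}+aR=0$. The result,
$$R_{tt}+(aR)_{\theta\theta}+aR=0,$$
is a homogeneous linear uniformly elliptic equation for $R$. Since $R>0$ for $t>0$ and $R=0$ for $t=0$, (C) gives $0<R_t(\theta,0)=f+f''$.
\end{proof}

Claims \ref{c1} and \ref{c2} prove item (1). For any positive $C^2$ function $f$, the curve $\gamma(\theta)=n(\theta)/f(\theta)$ is regular and embedded, and
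\begin{equation}\label{curv}
\det(\gamma',\gamma'')=\frac{f+f''}{f^3}.
\end{equation}
So item (2) follows from Claims \ref{c2} and \ref{c3}.

For item (3), note that both solutions have the same set $K$, namely the convex hull of $\gamma$. We may therefore subtract the same linear function from both. By item (1), their support functions are then analytic solutions of the same problem \eqref{eqh}--\eqref{data}. The equation determines all $t$-derivatives at $t=0$ from the data, so the two support functions agree for small $t$. Hence the two solutions have the same level curves near the origin, and they coincide there.
\end{proof}

\section{Construction of singular solutions and the proof of Theorem \ref{main}}\label{sec3}

We now reverse the argument. We use the Cauchy-Kovalevskaya theorem \cite[Section 1.D]{Fol} in this form. An equation $h_{tt}=G(\theta,t,h,h_\theta,h_t,h_{\theta\theta},h_{\theta t})$, with analytic values of $h$ and $h_t$ prescribed on $t=0$ and $G$ analytic near these data, has a unique analytic solution near each point of $t=0$.

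\begin{theorem}\label{ex}
Let $\varphi>0$ be analytic and let $\gamma\in\cM_2$. Then \eqref{MA} has a solution with $D^2z>0$, an isolated singularity at the origin, and limit gradient $\gamma$.
\end{theorem}

\begin{proof}
Subtracting a linear function from the unknown, we may assume that $\gamma$ encloses the origin. The rays from the origin are transverse to the convex curve $\gamma$, so $\gamma=\{n/f\}$ with $f>0$ analytic. By \eqref{curv}, $f+f''$ never vanishes. It is positive at a minimum of $f$, and hence everywhere.

Since $\gamma\subset\cH$, the Cauchy-Kovalevskaya theorem applies to \eqref{eqh}--\eqref{data}. By uniqueness and the compactness of $\Sp$, the local solutions fit together into an analytic solution $h$ on some $\Sp\times[0,\tau]$. At $t=0$ we have $h=R=0$, $h_t=f>0$ and $R_t=f+f''>0$. After decreasing $\tau$, the functions $h$, $h_t$ and $R$ are therefore positive for $0<t\le\tau$.

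For each such $t$, the closed curve $\psi(\cdot,t)$ has velocity $R\,m$, whose direction turns monotonically and exactly once. So it is a convex Jordan curve, with outer normal $n$ and support function $\la\psi,n\ra=h(\cdot,t)$. A point $X$ lies on this curve if and only if
$$\mu(X,t):=\max_{\theta}\big(\la X,n(\theta)\ra-h(\theta,t)\big)=0 .$$
The function $\mu$ is continuous and strictly decreasing in $t$, and $\mu(X,0)=|X|$. Hence the curves with $0<t<\tau$ are pairwise disjoint, and they fill the set $V=\{X\ne0:\mu(X,\tau)<0\}$. This set is a punctured neighborhood of the origin, because $h(\cdot,\tau)>0$.

Thus $\psi:\Sp\times(0,\tau)\to V$ is a bijection, and by Lemma \ref{change} it is a diffeomorphism. By the same lemma, the function $z$ defined on $V$ by $z\circ\psi=t$ solves \eqref{MA}, with $D^2z>0$ and $Dz\circ\psi=n/h_t$. The map $\psi$ is continuous on $\Sp\times[0,\tau]$ and vanishes exactly for $t=0$, so $\psi\to0$ if and only if $t\to0$. It follows that $z$ tends to $0$ at the origin and that its limit gradient is $\{n/f\}=\gamma$. As $\gamma$ is not a point, the origin is an isolated singularity.
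\end{proof}

\subsection*{Proof of Theorem \ref{main}}
A punctured disc is connected and $\det D^2z>0$, so each $z\in\cM_1$ has either $D^2z>0$ throughout ($\varepsilon=0$) or $D^2z<0$ throughout ($\varepsilon=1$).

On the solutions with $\varepsilon=0$, the map $z\mapsto\gamma$ takes values in $\cM_2$ by Theorem \ref{reg}(2). It is injective by Theorem \ref{reg}(3), and it is onto $\cM_2$ by Theorem \ref{ex}.

The substitution $z(X)\mapsto-z(-X)$ preserves the limit gradient. It identifies the solutions with $\varepsilon=1$ for $\varphi$ with the solutions with $\varepsilon=0$ for $\varphi(-x,-y,-z,p,q)$, a function with the same set $\cH$. So $z\mapsto\gamma$ is also a bijection from the solutions with $\varepsilon=1$ onto $\cM_2$. \qed

\begin{remark}
The same proofs give two further results of \cite{GJM1}.
\begin{enumerate}
\item Let $\varphi$ be only of class $C^k$, with $k\ge3$. Replacing (B) by Schauder theory \cite[Theorem 6.19 and Lemma 17.16]{GT}, we obtain $w,h\in C^{k+1,\alpha}$ up to the boundary, for every $\alpha\in(0,1)$. The functions $w_{pp}$, $R$, $\lambda$ and $a$ are then $C^2$, so both applications of (C) remain valid. Hence the limit gradient of an isolated singularity, if contained in $\cH$, is a regular, strictly convex Jordan curve of class $C^{k,\alpha}$. This is proved in \cite{GJM1} for $k\ge4$.
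\item Consider $\det(D^2z+\cA)=\varphi$, where $\cA(x,y,z,Dz)$ is an analytic symmetric matrix. In the notation of the proof of Lemma \ref{change}, this equation reads
$$\det(P_\theta+\cA\psi_\theta,\;P_t+\cA\psi_t)+\varphi\,R\,h_t=0 .$$
The left side is affine in $h_{tt}$, with coefficient $h_t^{-3}(1+R\,h_t\la\cA m,m\ra)$, and this equals $f^{-3}>0$ at $t=0$. So the Cauchy-Kovalevskaya theorem applies again. The rest of the proof of Theorem \ref{ex} shows that every $\gamma\in\cM_2$ is the limit gradient of a solution with an isolated singularity at the origin.
\end{enumerate}
\end{remark}

\end{document}
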